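# Critical stable envelopes by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cao, Okounkov, Zhou and Zhou that stable envelopes exist and are unique in the critical cohomology and critical $K$-theory of symmetric GIT quotients. The envelope is built one fixed component at a time, by division with remainder by the repelling Euler class. The divisibility needed for this is read off from fixed loci of subtori. The proof uses only the self-duality of the tangent spaces at fixed points, so it also applies to varieties that are not given as quotients.

## 1. Introduction

### 1.1. Overview

Let tori $A\subseteq T$ act on a smooth variety $X$. Stable envelopes, due to Maulik and Okounkov [MO], extend classes from $X^A$ to $X$ subject to a support condition and a degree bound. Cao, Okounkov, Zhou and Zhou [COZZ1] define them in the critical cohomology and critical $K$-theory of a $T$-invariant function $w\colon X\to\mathbb C$. Their main result is that these envelopes exist and are unique on symmetric quiver varieties, and more generally on symmetric GIT quotients, when the $A$-action is self-dual.

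Uniqueness is formal. For $\dim A=1$, existence comes from Euclidean division. The difficulty is in higher rank, where a polynomial need not have a small remainder modulo an Euler class, and where envelopes can fail to exist [COZZ1, Rmk. 3.26]. We show that self-duality makes the division go through.

### 1.2. Existence of critical stable envelopes

**Theorem 1.1** (Proposition 3.3, Lemma 3.5, Theorem 3.7). Let $X$ be a smooth quasi-projective $T$-variety with an equivariant proper map to an affine variety. Assume that $T_xX$ is a self-dual $A$-module for every $x\in X^A$. Then for every chamber $\mathfrak C$ and every $T$-invariant function $w$:

1. the stable envelope in critical cohomology exists and is unique;
2. the stable envelope in critical $K$-theory exists for every slope, and is unique for every generic slope.

The hypotheses hold for all symmetric GIT quotients, and so for all symmetric quiver varieties with a self-dual $A$-action.

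This contains [COZZ1, Thm. 1.1], in which the slope is understood to be generic.

Here is the idea. Suppose that a class $m$ obeys the degree bound at all fixed components preceding $F$, but not at $F$. Restrict $m$ to the component $Y\supseteq F$ of $X^B$, for a suitable subtorus $B\subseteq A$. By self-duality, the bound in the $B$-variables is the same at all fixed components inside $Y$. So the part of $m|_Y$ of too large $B$-degree vanishes at the components preceding $F$. Its restriction to $F$ is therefore divisible by the repelling Euler class of $F$ in $Y$. This is what one step of division requires.

### Related works

In [COZZ1] the two theories are treated by different methods. In cohomology, one passes to an abelian quotient, fibres it in symplectic varieties, bounds the dimensions of isotropic subvarieties, descends along a flag bundle, and applies a critical convolution. In $K$-theory, one uses the window theorem of [HS], nonabelian stable envelopes, Hall operations, and localization sums over Weyl double cosets. A second proof, for the cohomology of quiver varieties, is given in [COZZ2] by comparison with deformed Nakajima varieties. None of these tools is needed below. Those proofs also describe the envelopes explicitly, by attracting closures and Hall operations, and we do not reprove those descriptions.

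The closest earlier work is Okounkov's inductive construction [Oko] for $w=0$, which solves the $K$-theoretic interpolation problem through toric compactifications. How to adapt it to critical theories is left open in [COZZ1, §1.2]. Our induction over fixed components is that of [MO, §3.5] and [Oko], and Lemma 3.6 is the analogue of the subtorus condition in [Oko, §2.1]. Testing divisibility on fixed loci of subtori goes back to [CS, GKM]. Pushing weights into a zonotope, as in §5, is in the spirit of [SV, HS]; an ordering by a Euclidean norm appears in [BPT]. Our contribution is the direct division argument of Propositions 4.1 and 5.1.

The only geometric input is the excision sequence for one closed attracting stratum. It needs no symmetry, and it is also the basis of uniqueness in [COZZ1]. We prove it in §2.3 and Appendix A.

## 2. Critical cohomology and $K$-theory

### 2.1. Attracting subvarieties

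**Setting 2.1.** $X$ is a smooth quasi-projective complex $T$-variety with an equivariant proper map to an affine variety, $w$ is a $T$-invariant regular function, and $A\subseteq T$ is a subtorus. We fix a splitting $T=A\times T/A$, a chamber $\mathfrak C$, and a cocharacter $\sigma\in\mathfrak C$ with $X^\sigma=X^A$.

For a component $F$ of $X^A$, let $N^\pm_{F/X}$ be the parts of the normal bundle of positive and negative $\sigma$-weight. The set
$$\operatorname{Attr}(F)=\{x:\ \lim_{t\to0}\sigma(t)x\in F\}$$
is smooth and locally closed, and the limit map makes it an affine space bundle over $F$ [BB]. The relations $F\preceq F'$ for $F'\cap\overline{\operatorname{Attr}(F)}\ne\emptyset$ generate a partial order [MO, §3.2]. Put $\operatorname{Attr}^f(F)=\bigcup_{F'\succeq F}\operatorname{Attr}(F')$.

In an affine variety the points having a limit form a closed set. By properness the same holds in $X$. Hence every point of $\overline{\operatorname{Attr}(F)}$ has a limit, which again lies in $\overline{\operatorname{Attr}(F)}$. This gives $\overline{\operatorname{Attr}(F)}\subseteq\operatorname{Attr}^f(F)$.

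From now on we fix a component $F_0$. List the components $F'\succeq F_0$ as $F_0,F_1,\dots,F_n$, so that $F_i\prec F_j$ implies $i<j$. The sets
$$S_k=\bigcup_{j\ge k}\operatorname{Attr}(F_j)$$
are then closed, with $S_0=\operatorname{Attr}^f(F_0)$ and $S_{n+1}=\emptyset$.

### 2.2. Definitions and degrees

For a smooth invariant locally closed subvariety $U\subseteq X$, let $\mathbf h(U)$ denote either
$$H^T(U,w)=H_T\big(w^{-1}(0)\cap U,\ \varphi_w\omega_U\big)\qquad\text{or}\qquad K^T(U,w)=K_0(\mathrm{MF}(U)).$$
Here $\varphi_w$ is the vanishing cycle functor, and $\mathrm{MF}(U)$ is the absolute derived category of $T$-equivariant coherent factorizations of $w|_U$ [BFK1, §3]. Cohomology has rational coefficients. $K$-theory may be taken with integral or rational coefficients.

Both theories have functorial pullbacks, written $m\mapsto m|_U$. They have pushforwards along closed embeddings $i$, and $i^*i_*$ is multiplication by the Euler class $e(N)$ of the normal bundle; see [Dav, Prop. 2.16] and (A2) below. In $K$-theory, $e(N)=\sum_k(-1)^k\Lambda^kN^\vee$. A class is *supported* on a closed set if it restricts to zero on the complement.

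Suppose that a subtorus $B$ acts trivially on $U$. Then $K^T(U,w)$ is graded by the characters of $B$. In cohomology, a splitting $T=B\times T'$ gives $H^T(U,w)=H^{T'}(U,w)\otimes\mathbb Q[\operatorname{Lie}B]$, which is graded by degree in the second factor. Pullbacks to subvarieties of $U$ respect these gradings. In particular, *if a class is supported on an invariant closed set, so are its homogeneous parts*.

Take $U=F$, a component of $X^A$, and $B=A$. In cohomology, $\deg_Af$ is the degree of $f$ as a polynomial on $\operatorname{Lie}A$, with $\deg_A0=-\infty$. In $K$-theory, $\deg_Af$ is the convex hull of the $A$-weights occurring in $f$. For $\xi\in\operatorname{Lie}(A)_{\mathbb R}$, a weight $\lambda$ has *$\xi$-degree* $\langle\lambda,\xi\rangle$, and $\operatorname{in}_\xi f$ is the part of $f$ of top $\xi$-degree.

Let $N$ be an equivariant bundle on $F$ whose $A$-weights $\chi$, counted with multiplicity, are nonzero. In cohomology,
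$$e(N)=\prod\chi+\text{terms of lower }A\text{-degree}.\tag{2.1}$$
In $K$-theory, splitting $N$ into weight subbundles gives
$$\deg_Ae(N)=\sum[-\chi,0],\qquad \operatorname{in}_\xi e(N)=\pm(\text{line bundle})\cdot e(N^\xi).\tag{2.2}$$
Here sums of polytopes are Minkowski sums, and $N^\xi$ is the part of $N$ of $\xi$-degree zero. In both theories,
$$\deg_A\big(e(N)g\big)=\deg_Ae(N)+\deg_Ag\qquad\text{for }g\ne0.\tag{2.3}$$
In cohomology this follows from (2.1). In $K$-theory, $\operatorname{in}_\xi e(N)$ is invertible for a dense set of $\xi$, and each such $\xi$ has the same maximum on the two sides of (2.3). In particular, multiplication by $e(N)$ is injective.

We abbreviate
$$e_j=e(N^-_{F_j/X}),\qquad d_j=\operatorname{rk}N^-_{F_j/X}.$$

### 2.3. Excisions

**Proposition 2.2.** Let $U\subseteq X$ be smooth, invariant and locally closed. Let $F$ be a component of $U^A$ whose attracting set $Z$ in $U$ is closed, with inclusion $i\colon Z\to U$ and limit map $p\colon Z\to F$. Then
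$$0\to\mathbf h(F)\xrightarrow{\ i_*p^*\ }\mathbf h(U)\to\mathbf h(U\setminus Z)\to0$$
is exact, and $(i_*p^*g)|_F=e(N^-_{F/U})\,g$.

*Proof.* Invariance gives $w|_Z=w\circ p$, so $p^*$ is defined. The last assertion is the self-intersection formula, and it shows that $i_*p^*$ is injective. The rest of the $K$-theoretic statement is proved in Appendix A.

In cohomology we use that hyperbolic restriction commutes with vanishing cycles: on $\sigma$-equivariant constructible complexes, the natural map $\varphi_w\,p_*i^!\to p_*i^!\varphi_w$ is an isomorphism ([Ric, Thm. 3.3], [Nak, Prop. 5.4.1]; see also [Des]). It gives an isomorphism of $T$-equivariant complexes
$$p_*i^!\varphi_w\omega_U\cong\varphi_w\,p_*\omega_Z\cong\varphi_w\omega_F[2\operatorname{rk}N^+_{F/U}].$$
The left side computes the critical cohomology $H^T(U,w)_Z$ with supports in $Z$. The injection $i_*p^*$ factors through $H^T(F,w)\to H^T(U,w)_Z$. In each cohomological degree this is a map between spaces of the same finite dimension, so it is bijective. Hence $H^T(U,w)_Z\to H^T(U,w)$ is injective, and the long exact sequence for $Z\subseteq U$ gives the claim. ∎

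We use this proposition through two consequences.

**Lemma 2.3.** For every $g\in\mathbf h(F_k)$ there is a class $L_k(g)\in\mathbf h(X)$, supported on $S_k$, with
$$L_k(g)|_{F_k}=e_kg,\qquad L_k(g)|_{F_j}=0\quad\text{for }j<k.$$

*Proof.* Take $i_*p^*g$ on $X\setminus S_{k+1}$. Extend it to $X\setminus S_{k+2},\dots,X$ by the surjectivity in Proposition 2.2. ∎

**Lemma 2.4.** Let $Y$ be either $X$ or a connected component of $X^B$, for a subtorus $B\subseteq A$. Let $m\in\mathbf h(Y)$ be supported on $S_0\cap Y$. Suppose that $m|_{F_j}=0$ for all $j<k$ with $F_j\subseteq Y$. Then $m$ is supported on $S_k\cap Y$. If $F_k\subseteq Y$, then $m|_{F_k}$ is divisible by $e(N^-_{F_k/Y})$.

*Proof.* The set $\operatorname{Attr}(F_j)\cap Y$ is the attracting set of $F_j$ in $Y$ if $F_j\subseteq Y$, and is empty otherwise. Suppose that $m$ is supported on $S_j\cap Y$ and that $F_j\subseteq Y$. By Proposition 2.2, the restriction of $m$ to $Y\setminus S_{j+1}$ has the form $i_*p^*g$. Thus $m|_{F_j}=e(N^-_{F_j/Y})\,g$. If this vanishes, then $g=0$, and $m$ is supported on $S_{j+1}\cap Y$. Now induct on $j$. ∎

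## 3. Stable envelopes

### 3.1. Definitions

In $K$-theory we fix a *slope* $s\in\operatorname{Pic}_A(X)\otimes\mathbb R$. Let $s_F$ be its $A$-weight on $F$, and put
$$\operatorname{shift}_F=s_F+\tfrac12\sum_{\chi\in N^-_{F/X}}\chi.$$
The slope is *generic* if $\operatorname{shift}_{F'}-\operatorname{shift}_F$ is nonintegral whenever $F\prec F'$.

**Definition 3.1** ([COZZ1, Defs. 3.4, 3.10]). A *stable envelope* is a map $\operatorname{Stab}\colon\mathbf h(X^A)\to\mathbf h(X)$, linear over $H_T(\mathrm{pt})$ or $K_T(\mathrm{pt})$, with the following properties. For every component $F$ and every $T/A$-equivariant class $\gamma$ on $F$, the class $m=\operatorname{Stab}(\gamma)$ satisfies:

(i) $m$ is supported on $\operatorname{Attr}^f(F)$;

(ii) $m|_F=e(N^-_{F/X})\,\gamma$;

(iii) for every component $F'\ne F$,
$$\deg_Am|_{F'}<\operatorname{rk}N^-_{F'/X}\qquad\text{in cohomology},$$
$$\deg_Am|_{F'}\subsetneq\deg_Ae(N^-_{F'/X})+\operatorname{shift}_{F'}-\operatorname{shift}_F\qquad\text{in $K$-theory}.$$

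Take $F=F_0$. Given (i), condition (iii) is automatic at components other than $F_1,\dots,F_n$. In $K$-theory, put
$$v_j=\operatorname{shift}_{F_j}-\operatorname{shift}_{F_0},\qquad Q_j=\deg_Ae_j+v_j.$$
Note that $e_j$ is $1$ plus terms of positive $\sigma$-weight. Hence $v_j$ is a vertex of $Q_j$.

**Definition 3.2.** A class $f\in\mathbf h(F_j)$ is *reduced* if $\deg_Af<d_j$ (in cohomology), or if all its weights lie in $Q_j\setminus\{v_j\}$ (in $K$-theory).

Reduced classes form a module over $H_{T/A}(\mathrm{pt})$ or $K_{T/A}(\mathrm{pt})$, and they satisfy the bound (iii). Conversely, that bound implies reducedness in cohomology, and in $K$-theory when $s$ is generic.

### 3.2. Uniqueness

The argument is the usual one [MO, §3.3].

**Proposition 3.3.** A class supported on $S_0$ whose restrictions to $F_0,\dots,F_n$ are all reduced is zero. Consequently, stable envelopes are unique in cohomology, and in $K$-theory for generic slopes.

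*Proof.* A reduced multiple $e_jg$ is zero. In cohomology this is (2.3). In $K$-theory, if $g\neq 0$, then by (2.3) the polytope $\deg_A(e_jg)\subsetneq Q_j$ would contain a translate of $Q_j$, which is impossible.

Lemma 2.4, with $Y=X$, now shows that the restrictions to $F_0,F_1,\dots,F_n$ vanish in turn. So the class is supported on $S_{n+1}=\emptyset$. Apply this to the difference of two values of $\operatorname{Stab}(\gamma)$. ∎

### 3.3. Symmetric actions

**Definition 3.4.** The $A$-action on $X$ is *symmetric* if $T_xX$ is a self-dual $A$-module for every $x\in X^A$.

A *symmetric GIT quotient* [COZZ1, Def. 4.1] is a variety $X=R/\!\!/_\theta G$ of the following kind. The group $G$ is connected and reductive. The space $R$ is a $(G\times T)$-module which is self-dual over $G\times A$. All semistable points are stable, and $G$ acts freely on them. Symmetric quiver varieties with self-dual $A$-action are the case where $R$ is a space of framed quiver representations.

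**Lemma 3.5.** A symmetric GIT quotient satisfies Setting 2.1, and its $A$-action is symmetric.

*Proof.* The variety $X$ is smooth, and projective over $\operatorname{Spec}\mathbb C[R]^G$. Let $y\in R$ represent $x\in X^A$. As $G$ acts freely, the stabilizer of $y$ in $G\times A$ projects isomorphically onto $A$. Through this stabilizer, $0\to\operatorname{Lie}G\to R\to T_xX\to0$ is an exact sequence of $A$-modules. The first two terms are self-dual, so the third is too. ∎

The next lemma is the only place where symmetry is used.

**Lemma 3.6.** Assume that the action is symmetric. Let $B\subseteq A$ be a subtorus and $Y$ a component of $X^B$. Let $\rho$ be an even real function on the characters of $B$, with $\rho(0)=0$. Then
$$\sum_{\chi\in N^-_{F/X}}\rho(\chi|_B)$$
has the same value for all components $F$ of $X^A$ contained in $Y$.

*Proof.* By symmetry, the sum is half the sum of $\rho$ over all $B$-weights of $T_xX$, for $x\in F$. These weights are constant along $Y$, because $Y$ is connected and fixed by $B$. ∎

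### 3.4. Existence

**Theorem 3.7.** In Setting 2.1, assume that the $A$-action is symmetric. Then a stable envelope exists in critical cohomology, and in critical $K$-theory for every slope.

The proof rests on the following statement, proved in Propositions 4.1 and 5.1. For $1\le k\le n$, call $m\in\mathbf h(X)$ *$k$-bounded* if it is supported on $S_0$ and, for all $j<k$,
$$\deg_Am|_{F_j}\le d_j\ \text{ in cohomology},\qquad \deg_Am|_{F_j}\subseteq Q_j\ \text{ in $K$-theory}.$$

> **(Division)** If $m$ is $k$-bounded, then $m|_{F_k}-e_kg$ is reduced for some $g\in\mathbf h(F_k)$.

*Proof of Theorem 3.7.* Let $\gamma$ be a $T/A$-equivariant class on $F_0$. Start with $m=L_0(\gamma)$. It satisfies (i) and (ii), and so obeys the bound at $F_0$. For $k=1,\dots,n$ in turn, choose $g$ by (Division) and replace $m$ by $m-L_k(g)$. This makes $m|_{F_k}$ reduced. It preserves the support condition and the earlier restrictions, so the next step applies.

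The final class satisfies (i) and (ii) and is reduced at $F_1,\dots,F_n$, hence satisfies (iii). By Proposition 3.3, it is the only class satisfying (i) and (ii) that is reduced at $F_1,\dots,F_n$. It therefore depends on $\gamma$ linearly over $H_{T/A}(\mathrm{pt})$ or $K_{T/A}(\mathrm{pt})$. Extend scalars from $T/A$ to $T$, and sum over all choices of $F_0$. ∎

If $m$ is $k$-bounded, so is $m-L_k(g)$. Thus, in proving (Division), *we may change $m|_{F_k}$ by any multiple of $e_k$*.

## 4. Division in critical cohomology

**Proposition 4.1.** For a symmetric action, (Division) holds in critical cohomology.

*Proof.* Put $f=m|_{F_k}$ and $D=\deg_Af$, and suppose that $D\ge d_k$. Let $f_D$ be the part of $f$ of degree $D$. It suffices to show that
$$f_D=g\prod_{\chi\in N^-_{F_k/X}}\chi\qquad\text{for some }g.\tag{4.1}$$
Indeed, $\deg_A(f-e_kg)<D$ then follows from (2.1), and we induct on $D$.

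Let $\alpha$ be a weight of $N^-_{F_k/X}$. Let $B$ be the identity component of $\ker\alpha$, and let $Y$ be the component of $X^B$ containing $F_k$. For $F_j\subseteq Y$, put $r_j=\operatorname{rk}N^-_{F_j/Y}$. This is the number of weights of $N^-_{F_j/X}$ proportional to $\alpha$. Now $f_D$ is a polynomial with coefficients in a $\mathbb Q$-vector space, and non-proportional linear forms are coprime. So (4.1) follows once we show, for each $\alpha$, that
$$\alpha^{r_k}\ \text{ divides }\ f_D.\tag{4.2}$$

Apply Lemma 3.6 with $\rho=1$ on nonzero characters. It gives
$$d_j-r_j=d_k-r_k\le D-r_k\qquad\text{for }F_j\subseteq Y.\tag{4.3}$$
Choose a complement to $B$ in $A$, so that $\mathbb Q[\operatorname{Lie}A]=\mathbb Q[\operatorname{Lie}B][\alpha]$. Fix $\ell>D-r_k$, and let $m_\ell$ be the part of $m|_Y$ of degree $\ell$ in the $B$-variables. It is supported on $S_0\cap Y$. By $k$-boundedness and (4.3),
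$$\deg_\alpha m_\ell|_{F_j}\le d_j-\ell<r_j\quad(j<k,\ F_j\subseteq Y),\qquad \deg_\alpha m_\ell|_{F_k}\le D-\ell<r_k.$$
By (2.1), a nonzero multiple of $e(N^-_{F_j/Y})$ has degree at least $r_j$ in $\alpha$. So Lemma 2.4 shows that these restrictions of $m_\ell$ vanish one after another, up to and including $m_\ell|_{F_k}$.

Hence $f$ has degree at most $D-r_k$ in the $B$-variables. Every monomial of $f_D$ therefore contains $\alpha^{r_k}$, which is (4.2). ∎

## 5. Division in critical $K$-theory

**Proposition 5.1.** For a symmetric action and any slope, (Division) holds in critical $K$-theory.

*Proof.* Put $f=m|_{F_k}$, $\Pi=\deg_Ae_k$ and $Q=Q_k=\Pi+v_k$. It suffices to move all weights of $f$ into $Q$ by subtracting multiples of $e_k$. After that, subtracting $e_k$ times the part of $f$ of weight $v_k$ (zero if $v_k$ is nonintegral) makes $f$ reduced.

Fix a Euclidean inner product, and use it to identify $\operatorname{Lie}(A)_{\mathbb R}$ with its dual. Suppose that $f$ has weights outside $Q$. Let $\lambda$ be one at the greatest distance $\delta$ from $Q$. Let $q\in Q$ be the point nearest to $\lambda$, and put
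$$\xi=\lambda-q.$$
Then $\langle\cdot,\xi\rangle$ attains its maximum $c$ on $Q$ at $q$. Write $Q^\xi$ and $\Pi^\xi$ for the faces on which $\langle\cdot,\xi\rangle$ is maximal.

Every weight of $f$ has the form $q'+u$ with $q'\in Q$ and $|u|\le\delta$. By the Cauchy–Schwarz inequality, its $\xi$-degree is at most $c+\delta^2$, with equality only if $q'\in Q^\xi$ and $u=\xi$. So $\operatorname{in}_\xi f$ has $\xi$-degree $c+\delta^2$, it contains the weight $\lambda$, and
$$\deg_A\operatorname{in}_\xi f\subseteq Q^\xi+\xi.\tag{5.1}$$

**Step 1. The leading part is divisible.** Let $B\subseteq A$ be the common kernel of the characters of $\xi$-degree zero. These characters form a saturated sublattice. So $B$ is a subtorus, and the $\xi$-degree of a character depends only on its restriction to $B$. Let $Y$ be the component of $X^B$ containing $F_k$. Then $K^T(Y,w)$ is graded by $\xi$-degree, and $N^-_{F_k/Y}=(N^-_{F_k/X})^\xi$.

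By (2.2) and the definition of the shift,
$$\max_{Q_j}\langle\cdot,\xi\rangle=\langle s_{F_j}-\operatorname{shift}_{F_0},\xi\rangle+\tfrac12\sum_{\chi\in N^-_{F_j/X}}|\langle\chi,\xi\rangle|.$$
Both terms are the same for all $F_j\subseteq Y$. For the first, this is because the $B$-weight of a line bundle is constant on $Y$. For the second, it is Lemma 3.6. So the maximum equals $c$ for all $F_j\subseteq Y$.

Consider the part of $m|_Y$ of $\xi$-degree $c+\delta^2$. It is supported on $S_0\cap Y$. By $k$-boundedness it vanishes on every $F_j\subseteq Y$ with $j<k$. Its restriction to $F_k$ is $\operatorname{in}_\xi f$. Lemma 2.4 and (2.2) now give
$$\operatorname{in}_\xi f=(\operatorname{in}_\xi e_k)\,g\qquad\text{for some }g\in K^T(F_k,w).$$

**Step 2. Subtracting $e_kg$ brings $f$ closer to $Q$.** By (2.2), (2.3) and (5.1), each weight $\mu$ of $g$ satisfies
$$\Pi^\xi+\mu\subseteq Q^\xi+\xi=\Pi^\xi+v_k+\xi.$$
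A nonempty compact set contains no other translate of itself, so $\mu=v_k+\xi$. Hence the weights of $e_kg$ lie in $Q+\xi$, and the part of $e_kg$ with weights in $Q^\xi+\xi$ is exactly $\operatorname{in}_\xi f$.

Every other weight of $e_kg$ is $q'+\xi$ for some $q'\in Q$ with $\langle q-q',\xi\rangle>0$. For small $t>0$, its distance from the point $q'+t(q-q')\in Q$ is
$$|\xi-t(q-q')|<\delta.$$
So replacing $f$ by $f-e_kg$ removes the weight $\lambda$, and any new weights are at distance less than $\delta$ from $Q$.

Consider the pair formed by the greatest distance of a weight of $f$ from $Q$ and the number of weights attaining it. It decreases lexicographically at each replacement. Only finitely many lattice points lie within a given distance of $Q$. So after finitely many replacements all weights of $f$ lie in $Q$. ∎

This completes the proofs of Theorems 3.7 and 1.1.

## Appendix A. Excision in critical $K$-theory

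We prove the $K$-theoretic case of Proposition 2.2. It is a consequence of the known theory of a single unstable stratum [HL, BFK2]; see also [P, §2]. We give the usual weight argument directly, so that non-affine $U$ and arbitrary $w$, including $w=0$, are covered.

Put $V=U\setminus Z$ and $N=N^-_{F/U}$. Weights are now $\sigma$-weights. Those of $N^\vee$ are positive; let $\eta$ be their sum.

We use the following generalities [BFK1, §3], [EP, §1]. Short exact sequences of factorizations give exact triangles. Coherent factorizations have finite locally free resolutions, which compute pullbacks. The category $\mathrm{MF}(U)$ is a full subcategory of its quasi-coherent analogue. They have two consequences.

**(A1)** A locally free factorization $\mathcal E$ is zero in $\mathrm{MF}(U)$ if and only if its fibre at every point of $w^{-1}(0)$ is exact.

For "only if", pull back to a point. For "if", the complex $\mathcal End(\mathcal E)$ is exact on all fibres, hence exact. So $\mathcal E$ is equivariantly contractible on every invariant affine open set. Its Čech resolution for a finite cover by such sets consists of contractible factorizations.

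**(A2)** For a locally free factorization $\mathcal G$ on $Z$, the object $i^*i_*\mathcal G$ is an iterated extension of the objects $\mathcal G\otimes\Lambda^kN_{Z/U}^\vee[k]$. The counit is the projection to the term $k=0$.

Indeed, restrict a locally free resolution of $i_*\mathcal G$ to $Z$. Its homology objects are $\mathcal Tor_k(\mathcal G,\mathcal O_Z)=\mathcal G\otimes\Lambda^kN_{Z/U}^\vee$.

**Step 1. Generators of the kernel.** The group $K^T(U,w)$ is the Grothendieck group of the abelian category of coherent factorizations, modulo the classes of objects that are zero in $\mathrm{MF}(U)$. As for coherent sheaves, the abelian category on $V$ is the Serre quotient of the one on $U$ by the objects supported on $Z$. Hence $K^T(U,w)\to K^T(V,w)$ is onto, and its kernel is generated by classes $[\mathcal E]$ with $\mathcal E|_V\cong0$ in $\mathrm{MF}(V)$. We must show that such a class lies in the image of $i_*p^*$.

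**Step 2. Shrinking the range of weights.** Take $\mathcal E$ locally free, and decompose $\mathcal E|_F=\bigoplus\mathcal E_\ell$ by weight. Choose integers $a,b$ such that $\mathcal E_\ell\cong0$ in $\mathrm{MF}(F)$ for $\ell\notin[a,b]$.

The algebra $p_*\mathcal O_Z$ has nonpositive weights, and its weight zero part is $\mathcal O_F$. So, locally over $F$, the bundle $\mathcal E|_Z$ has a homogeneous basis, and the sections of weight at least $\ell$ generate a subbundle. These subbundles filter $\mathcal E|_Z$ by subfactorizations, with graded pieces $p^*\mathcal E_\ell$.

Let $\mathcal G$ be the quotient of $\mathcal E|_Z$ made of the pieces with $\ell\le a$. Then $\mathcal G\cong p^*\mathcal E_a$ in $\mathrm{MF}(Z)$. Put $\mathcal E'=\ker(\mathcal E\to i_*\mathcal G)$, so that
$$[\mathcal E]=[\mathcal E']+i_*p^*[\mathcal E_a],\qquad\mathcal E'|_V\cong0.$$
By (A2), the object $(i_*\mathcal G)|_F$ has weights in $[a,a+\eta]$, and $\mathcal E|_F\to(i_*\mathcal G)|_F$ is an isomorphism in weight $a$. If $b-a\ge\eta$, it follows that $\mathcal E'|_F$ has weights in $[a+1,b]$. Repeating this, we reduce to the case $b-a<\eta$.

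**Step 3. If $b-a<\eta$, then $\mathcal E\cong0$.** Let $x\in F$ with $w(x)=0$, and let $W$ be the set of points of $U$ tending to $x$ as $t\to\infty$. By [BB], $W=\operatorname{Spec}P$ with $P=\mathbb C[z_1,\dots,z_d]$, where the $z_i$ have the weights of $N^\vee$. The function $w$ vanishes on $W$. Also $W\cap Z=\{x\}$, because the two meet transversally at $x$ and every orbit in $W$ has $x$ in its closure.

Thus $C=\Gamma(W,\mathcal E|_W)$ is a $2$-periodic complex of graded free $P$-modules, exact away from the origin. After splitting off contractible summands, we may assume that its differential vanishes at the origin. Its generators then have weights in $[a,b]$. Tensor $C$ with the exact sequence
$$0\to P\to\bigoplus_iP[z_i^{-1}]\to\cdots\to P[(z_1\cdots z_d)^{-1}]\to I\to0,$$
where $I=(z_1\cdots z_d)^{-1}\mathbb C[z_1^{-1},\dots,z_d^{-1}]$. The localized complexes are exact, so $C$ and $C\otimes_PI$ have the same cohomology up to a cohomological shift. But $C$ has weights at least $a$, while $C\otimes_PI$ has weights at most $b-\eta<a$. So $C$ is exact. If $C$ were nonzero, its differential would vanish in its lowest weight, contradicting exactness. Hence $C=0$, and the fibre of $\mathcal E$ at $x$ is exact.

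The points of $w^{-1}(0)$ where the fibre of $\mathcal E$ is not exact form a closed invariant subset of $Z$. This subset misses $F$, so it is empty. By (A1), $\mathcal E\cong0$. ∎
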